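\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PK}{\mathrm{PK}}

\title{Clopen subsets of compact spaces homeomorphic to their squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dud\'ak and Vejnar proved that, up to homeomorphism, there are continuum many zero-dimensional compact metrizable spaces $X$ homeomorphic to $X\times X$. We give a short and elementary proof. An explicit formula embeds any zero-dimensional compact metrizable space as a clopen set in such an $X$, and the theorem follows because each $X$ has only countably many clopen sets. The same construction gives continuum many examples in which every point is isolated or lies in the perfect kernel. This answers a question of Dud\'ak and Vejnar.
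\end{abstract}

\section{Introduction}

The Cantor space and the one-point space are the obvious zero-dimensional compact metrizable spaces which are homeomorphic to their squares. Charatonik and \c{S}ahan \cite{CS} found uncountably many others, and Charatonik asked whether there are continuum many. Dud\'ak and Vejnar \cite[Theorem 1.1]{DV} showed that there are. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}\label{Main}
There are continuum many pairwise non-homeomorphic zero-dimensional compact metrizable spaces $X$ such that $X$ is homeomorphic to $X\times X$.
\end{theorem}

The proof in \cite{DV}, which is the only earlier one we know of, assigns a space to every infinite set of positive integers and characterizes this space topologically. It then checks that the square satisfies the characterization, and recovers the set of integers from the space. This takes a series of lemmas on clopen partitions, a back-and-forth extension of homeomorphisms, a passage to hyperspaces, and a uniqueness theorem from \cite{CS} whose proof has to be repaired in \cite[Section 5]{DV}.

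None of these tools is needed below. The homeomorphism between our space and its square is given by a formula, and we never have to compute an invariant of the space. We only make sure that it contains a prescribed \emph{clopen} subspace, and then we count.

Several ingredients come from earlier work. Van Douwen \cite[Theorem 17.1]{vD} showed that, for locally compact spaces, being homeomorphic to one's square passes to a suitable compactification. In the introduction of \cite{DV} his idea is put in a general form: any continuous mapping $K^2\to K$ yields an inverse sequence $K\leftarrow K^2\leftarrow K^4\leftarrow\cdots$ whose limit is homeomorphic to its own square. Our space is such a limit, written as a set of labellings of the binary tree. A counting argument similar to ours, with continuous images in place of clopen subsets, is applied to infinite-dimensional continua in \cite[Theorem 3.2]{DV}. Finally, it is classical that there are continuum many zero-dimensional compact metrizable spaces (see \cite{Reichbach} or \cite[p.~790]{Pierce}). We reprove this in Lemma \ref{Many} by the familiar coding of a set of integers by Cantor--Bendixson ranks, a method going back to Mazurkiewicz and Sierpi\'nski \cite{MS}. What we add is the choice of the mapping $K^2\to K$ and the observation that counting clopen sets then suffices.

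The method also answers \cite[Question 4.14]{DV}, which asks for the number of examples with the following additional property.

\begin{theorem}\label{Kernel}
The spaces in Theorem \ref{Main} can be chosen so that each of their non-isolated points lies in the perfect kernel.
\end{theorem}

Section 2 fixes notation. Section 3 contains the whole proof of Theorem \ref{Main}. Theorem \ref{Kernel} is proved in Section 4.

\section{Preliminaries}

We write $\N=\{1,2,\dots\}$ and $\mathfrak c=2^{\aleph_0}$. The Cantor space is denoted by $C$, and $c\in C$ is a fixed point of it. The binary tree $T$ is the set of all finite sequences of zeros and ones. Its root is the empty sequence $\emptyset$, and $st$ is the concatenation of $s,t\in T$.

A \emph{compactum} is a compact metrizable space. Closed subspaces, finite sums and countable products of zero-dimensional compacta are zero-dimensional compacta, and a continuous bijection between compacta is a homeomorphism. A compactum has only countably many clopen subsets, since each of them is a finite union of members of a fixed countable base.

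The \emph{perfect kernel} $\PK(X)$ of a compactum $X$ is the set of points which have no countable neighbourhood. We write $X'$ for the set of non-isolated points of $X$, and we put $X^{(0)}=X$ and $X^{(n+1)}=(X^{(n)})'$. All these sets are preserved by homeomorphisms.

Let $W$ be the interval of ordinals $[0,\omega^\omega]$ with the order topology. It is a countable zero-dimensional compactum whose isolated points are dense. For $n\in\N$, the set $W^{(n)}$ consists of the nonzero ordinals in $W$ of the form $\omega^n\cdot\beta$. In particular,
\begin{equation}\label{Ranks}
\omega^n\in W^{(n)}\setminus W^{(n+1)}\quad\text{and}\quad \omega^\omega\in W^{(n)}\qquad\text{for all } n\in\N .
\end{equation}

\section{Zero-dimensional spaces homeomorphic to their squares}

We first exhibit $\mathfrak c$ different spaces, paying no attention to their squares. We then embed each of them as a clopen set in a space homeomorphic to its square.

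For $A\subseteq\N$, the set $F_A:=\{\omega^n\,;\ n\in A\}\cup\{\omega^\omega\}$ is closed in $W$. Attach a Cantor space to $W$ at each point of $F_A$, that is, let
\[ Y_A:=(W\times\{c\})\cup(F_A\times C). \]
Being closed in $W\times C$, this is a zero-dimensional compactum.

\begin{lemma}\label{Many}
If $A,B\subseteq\N$ and $Y_A$ is homeomorphic to $Y_B$, then $A=B$.
\end{lemma}

\begin{proof}
Every point of $F_A\times C$ lies in a Cantor subspace of $Y_A$. The remaining points form the countable open set $(W\setminus F_A)\times\{c\}$. Hence $\PK(Y_A)=F_A\times C$. Since $F_A$ contains no isolated point of $W$, the closure of $Y_A\setminus\PK(Y_A)$ is $W\times\{c\}$, and this closure meets $\PK(Y_A)$ in $F_A\times\{c\}$. The same holds for $B$. A homeomorphism of $Y_A$ onto $Y_B$ therefore induces a homeomorphism of $W$ onto itself which maps $F_A$ onto $F_B$. By \eqref{Ranks}, we have $n\in A$ if and only if $F_A$ meets $W^{(n)}\setminus W^{(n+1)}$, and likewise for $B$. Thus $A=B$.
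\end{proof}

Now let $Y$ be any zero-dimensional compactum. Let $K$ be the space obtained from $Y$ by adding two new isolated points $e$ and $z$. For $a,b\in K$ define
\[ a*b:=\begin{cases} a & \text{if } b=e,\\ z & \text{if } b\neq e.\end{cases} \]
This operation is continuous because $\{e\}$ is clopen in $K$. Consequently,
\[ X(Y):=\big\{x\in K^T\,;\ x(s)=x(s0)*x(s1)\text{ for every } s\in T\big\} \]
is closed in $K^T$, and so it is a zero-dimensional compactum. In words, $X(Y)$ consists of the labellings of the binary tree in which the label of each node is the product of the labels of its two children.

\begin{proposition}\label{Embedding}
The space $X:=X(Y)$ is homeomorphic to $X\times X$ and has a clopen subset homeomorphic to $Y$.
\end{proposition}

\begin{proof}
For $x\in X$ and $t\in T$, define $x_t\in X$ by $x_t(s):=x(ts)$. The mapping $x\mapsto(x_0,x_1)$ from $X$ to $X\times X$ is continuous. Every pair $(u,v)\in X\times X$ has exactly one preimage, namely the labelling given by
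\[ x(0s)=u(s),\qquad x(1s)=v(s),\qquad x(\emptyset)=u(\emptyset)*v(\emptyset). \]
So this mapping is a homeomorphism.

Define $\pi\colon X\to K$ by $\pi(x):=x(\emptyset)$, and let $a\in K\setminus\{z\}$. The only way to write $a$ as a product is $a=a*e$, and the only way to write $e$ as a product is $e=e*e$. Hence, by induction on the length of $s$, any $x\in X$ with $\pi(x)=a$ satisfies
\[ x(s)=\begin{cases} a & \text{if $s$ contains no } 1,\\ e & \text{otherwise.}\end{cases} \]
Conversely, this formula does define a point of $X$. Thus $\pi$ restricts to a continuous bijection, and hence to a homeomorphism, of the clopen set $\pi^{-1}(K\setminus\{z\})$ onto $K\setminus\{z\}$. In particular, the clopen set $\pi^{-1}(Y)$ is homeomorphic to $Y$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Main}.}]
By Proposition \ref{Embedding}, each of the zero-dimensional compacta $X(Y_A)$, $A\subseteq\N$, is homeomorphic to its square. Call $A$ and $B$ equivalent if $X(Y_A)$ is homeomorphic to $X(Y_B)$. If $B$ is equivalent to $A$, then $Y_B$ is homeomorphic to a clopen subset of $X(Y_A)$. There are only countably many such subsets and, by Lemma \ref{Many}, each of them is homeomorphic to $Y_B$ for at most one $B$. So every equivalence class is countable. As $\N$ has $\mathfrak c$ subsets, there are $\mathfrak c$ classes. Taking one set $A$ from each class, we obtain the required spaces $X(Y_A)$.
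\end{proof}

\begin{remark}
A space with the properties in Proposition \ref{Embedding} can also be obtained by applying van Douwen's construction to the sum of countably infinitely many copies of each power $Y^n$, $n\geq0$. The operation $*$ lets us dispense with both this sum and its compactification.
\end{remark}

\section{Isolated points and the perfect kernel}

This section is not needed for Theorem \ref{Main}. The additional property in Theorem \ref{Kernel} says that $X'=\PK(X)$, or equivalently, that every point with a countable neighbourhood is isolated. We show that there are $\mathfrak c$ spaces with this property and that our construction preserves it.

\begin{lemma}\label{ManyKernel}
There are pairwise non-homeomorphic uncountable zero-dimensional compacta $Z_A$, $A\subseteq\N$, such that $Z_A'=\PK(Z_A)$.
\end{lemma}

\begin{proof}
Put $P:=W\times C$. Choose finite sets $D_1\subseteq D_2\subseteq\cdots$ whose union is a dense subset of $Y_A\subseteq P$, and let
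\[ I:=\bigcup_{n\in\N}\big(D_n\times\{1/n\}\big),\qquad Z_A:=(P\times\{0\})\cup I. \]
Then $Z_A$ is closed in $P\times(\{0\}\cup\{1/n\,;\ n\in\N\})$, so it is a zero-dimensional compactum. The points of $I$ are isolated in $Z_A$, while every point of $P\times\{0\}$ lies in a Cantor subspace. Hence $Z_A'=\PK(Z_A)=P\times\{0\}$. Moreover, the set of limit points of $I=Z_A\setminus Z_A'$ is $Y_A\times\{0\}$. Thus $Z_A$ determines $Y_A$ up to homeomorphism, and Lemma \ref{Many} applies.
\end{proof}

\begin{lemma}\label{Preserve}
Let $Y$ be an uncountable zero-dimensional compactum with $Y'=\PK(Y)$, and let $X:=X(Y)$. Then $X'=\PK(X)$.
\end{lemma}

\begin{proof}
We keep the notation of the proof of Proposition \ref{Embedding}. The set $\pi^{-1}(z)$ is uncountable, because it contains every $x$ with $x_0,x_1\in\pi^{-1}(Y)$. Let $T_n$ be the set of sequences in $T$ of length $n$. By iterating the homeomorphism of $X$ onto $X\times X$, we see that $h_n\colon x\mapsto(x_t)_{t\in T_n}$ is a homeomorphism of $X$ onto $X^{T_n}$.

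Suppose that $x\in X$ has a countable neighbourhood. This neighbourhood contains a basic one, which restricts only the labels of nodes of length at most $n$, for some $n$. Those labels are continuous functions of the labels on $T_n$. Hence there are open sets $V_t\subseteq K$ with $x(t)\in V_t$, $t\in T_n$, such that
\[ N:=\{u\in X\,;\ u(t)\in V_t\text{ for every } t\in T_n\} \]
is countable. We have $h_n(N)=\prod_{t\in T_n}\pi^{-1}(V_t)$. The factors are nonempty, so each of them is countable.

It follows that $z\notin V_t$. Therefore $\pi$ maps the open neighbourhood $\pi^{-1}(V_t)$ of $x_t$ homeomorphically onto $V_t$, and $V_t$ is a countable neighbourhood of $x(t)$ in $K$. As $K'=Y'=\PK(Y)=\PK(K)$, the point $x(t)$ is isolated in $K$. So $x_t$ is isolated in $X$ for every $t\in T_n$. Since $h_n$ is a homeomorphism, $x$ is isolated.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Kernel}.}]
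Repeat the proof of Theorem \ref{Main} with the spaces $Z_A$ from Lemma \ref{ManyKernel} in place of $Y_A$. By Lemma \ref{Preserve}, every space $X(Z_A)$ has the additional property.
\end{proof}

\begin{remark}
Every zero-dimensional compactum is homeomorphic to a closed subset of $C$, and $C$ has $\mathfrak c$ closed subsets. So the number asked for in \cite[Question 4.14]{DV} is exactly $\mathfrak c$. In \cite[Remark 4.13]{DV} the same question is raised, for each $n\geq0$, about spaces in which all points outside the perfect kernel have Cantor--Bendixson rank at most $n$. The spaces of Theorem \ref{Kernel} meet this condition for every $n$, so the answer is always $\mathfrak c$.
\end{remark}

\end{document}
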